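\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\caB}{\mathcal B}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\caO}{\mathcal O}
\newcommand{\caP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1_{[0,1]}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}

\title{Generalized KPZ equation via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupiainen and Marcozzi on local well posedness of Spohn's multi-component KPZ equation. One commutator estimate solves the equation and, through the Gaussian Poincar\'e inequality, also bounds the random fields that enter it. The convergence is uniform and holds almost surely for all cutoff functions at once.
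\end{abstract}

\maketitle

\section{Introduction}

The fluctuating hydrodynamics of a one dimensional system with several conserved quantities \cite{Sp} leads to the stochastic PDE
\begin{equation}\label{eq:kpz}
\partial_tu=\partial_x^2u+M(\partial_xu,\partial_xu)+\Xi ,
\end{equation}
where $u(t,x)\in\R^n$, $M:\R^n\times\R^n\to\R^n$ is symmetric and bilinear, and $\Xi$ is space time white noise. Already for $M=0$ the solution is as rough in $x$ as a Brownian path, so the quadratic term has no meaning as it stands. One has to remove the scales below $\ep$, add a divergent constant $C_\ep$, and prove that the solutions have a limit as $\ep\to0$.

For $n=1$ a pathwise theory was built by Hairer \cite{H13}. For systems there is in general no Cole--Hopf transform. Kupiainen and Marcozzi \cite{KM} treated them by a renormalization group iteration, with a cutoff in the heat kernel, and proved almost sure convergence. Funaki and Hoshino \cite{FH} proved convergence in probability for mollified noise, using the paracontrolled calculus of \cite{GIP,GP,Ho}. Equations of this type are also covered by regularity structures \cite{H14} and by the flow equation method \cite{Du,CF}. For the dynamical $\Phi^4_3$ model an exponential change of unknown gives an elementary solution theory \cite{JP}, but it takes the stochastic estimates as given and relies on scalar coefficients.

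Much of the work in \cite{H13,KM,GP,Ho} goes into a few polynomials in the noise, of degree up to four. They are expanded in Wiener chaos, and the variance of each component is bounded graph by graph. Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} showed that the Poincar\'e (spectral gap) inequality can replace the graphs. Their proof and the later ones of Hairer and Steele \cite{HS} and Bailleul and Hoshino \cite{BH} are very general, and they use models, reconstruction theorems and multilevel Schauder estimates. The simpler case of Wick powers is treated in \cite{KT}.

In this paper we prove the theorem of \cite{KM} with neither the variance graphs nor this machinery. Three observations make the proof short.
\begin{enumerate}
\item The derivative of a perturbative term with respect to the noise has the same form as the unknown part of the solution. Hence one commutator estimate, Lemma \ref{lem:comm}, does both jobs. In $L^\infty$ it closes the fixed point problem, and in $L^5$ and $L^{10}$ it bounds the terms of degree three and four.
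\item The coefficients of the fixed point problem are polynomials in the cutoff function, and bounded polynomials are Lipschitz. We therefore need only uniform bounds on the random fields, and no separate estimates for differences of cutoffs.
\item By causality, a short time interval amounts to a small kernel, and the initial time can be built into the Gaussian field. No weighted norms in time are needed.
\end{enumerate}
The only explicit Gaussian computation is the mean that defines $C_\ep$.

The tools themselves are not new. The commutator estimate is a version of those of Gubinelli, Imkeller and Perkowski \cite{GIP}, for space time paraproducts as in \cite{BBF}. Writing the remainder equation as a system follows \cite{MW,Ho,FH}, and a random operator is used as part of the data in \cite{GKO}. The use of the Poincar\'e inequality and of the extra regularity of Cameron--Martin directions comes from \cite{LOTT,HS}. Our way of trading integrability for regularity is closest to \cite{BH}. The passage from moments to paths adapts the regularization argument for random linear functionals on nuclear spaces \cite[Chapter 4]{Wa}. Our contribution is to combine these into a short and complete proof.

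Section \ref{sec:result} states the result and Section \ref{sec:spaces} fixes the function spaces. Section \ref{sec:pert} derives the fixed point problem, and Section \ref{sec:random} states the bound on its random coefficients. The theorem is deduced in Section \ref{sec:proof} and the bound is proved in Section \ref{sec:prop}. The heat kernel computations are in the appendices.

\section{The cutoff equation and the result}\label{sec:result}

Let $\T=\R/\Z$ and let $\Xi$ be $\R^n$-valued white noise on $\R\times\T$ with its spatial mean removed. Let $G(t,x)$ be the heat kernel of $\T$, with $G=0$ for $t\le0$. A \emph{cutoff function} is a smooth $\chi\ge0$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
$$
\theta_\ep(t)=1-\chi(t/\ep^2),\qquad G_\ep=\theta_\ep G .
$$
The regularization of \eqref{eq:kpz} studied in \cite{KM} is
\begin{equation}\label{eq:reg}
u=G_\ep*\big([M(\partial_xu,\partial_xu)+C_\ep]\mathbf 1_{t\ge0}+\Xi\big).
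\end{equation}
The noise acts at all times, so the initial condition is that of the stationary linear problem.

The stationary Gaussian field $U=G*\Xi$ has increments of variance at most $C(|t-t'|^{1/2}+|x-x'|)$. By Kolmogorov's criterion we may take it continuous, and its supremum on a compact set has all moments. If $\theta(t)$ is smooth, vanishes near $0$ and is eventually constant, then $(\partial_t-\partial_x^2)(\theta G)=\theta'G$, whence
\begin{equation}\label{eq:U}
(\theta G)*\Xi=(\theta'G)*U .
\end{equation}
We use the right side to define this smooth field for all $\theta$ simultaneously.

\begin{theorem}\label{thm:main}
There are constants $C_\ep\in\R^n$, depending on $\chi$, with the following property. For almost every $\Xi$ there exist $\tau=\tau(\Xi)>0$ and a continuous function $u$ on $[0,\tau]\times\T$ such that, for every cutoff function $\chi$, equation \eqref{eq:reg} has for all $\ep>0$ a unique smooth solution $u^{(\ep)}$ on $[0,\tau]\times\T$, and $u^{(\ep)}\to u$ uniformly as $\ep\to0$.
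\end{theorem}

In particular $u^{(\ep)}\to u$ in $\mathcal D'([0,\tau]\times\T)$ and $u$ does not depend on $\chi$. For $n=3$ this is Theorem 1 of \cite{KM}.

\begin{remark}\label{rem:const}
Write $M(a,b)^\alpha=M^\alpha_{\beta\gamma}a^\beta b^\gamma$, with repeated indices summed, and
$$
\caM_1^\alpha=M^\alpha_{\beta\gamma}M^\gamma_{\mu\nu}M^\nu_{\beta\mu},\qquad
\caM_2^\alpha=M^\alpha_{\beta\gamma}M^\beta_{\mu\nu}M^\gamma_{\mu\nu}.
$$
As in \cite{KM}, one can take $C_\ep=m_1\ep^{-1}+m_2\log\ep^{-1}+m_3$. Here $m_2=(\caM_1-\caM_2)/(4\sqrt3\,\pi)$, which does not involve $\chi$ and vanishes for totally symmetric $M$. This is shown in Appendix \ref{app:const} and is not needed for the theorem.
\end{remark}

For fixed $\ep$, \eqref{eq:reg} is a delay equation. The kernel $G_\ep$ is smooth and vanishes for $t\le\ep^2$, so the right side up to time $t+\ep^2$ involves $u$ only on $[0,t]$. By induction there is a unique smooth solution on every interval $[0,T]$. Only the convergence remains to be proved.

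\section{Function spaces and kernels}\label{sec:spaces}

We work on the torus $\Lambda=(\R/4\Z)\times\T$. A function on $\R\times\T$ supported in $0\le t\le2$ is regarded as a function on $\Lambda$. For $z=(t,x)\in\Lambda$ let $|z|=|t|^{1/2}+|x|$, where $|t|$ and $|x|$ are distances to $0$. Fix once and for all a cutoff function $\psi$.

Let $N=(\omega^2+k^4)^{1/4}$ be the parabolic size of the frequency $(\omega,k)$ dual to $(t,x)$. It satisfies the triangle inequality. Let $S_j$ be the Fourier multiplier $\psi(2^{-j}N)$ for $j\ge0$, let $S_j=0$ for $j<0$, and put $\Delta_j=S_j-S_{j-1}$. The Besov space $B^s_p$ has the norm
$$
\|f\|_{s,p}=\sup_{j\ge0}2^{js}\|\Delta_jf\|_{L^p(\Lambda)} .
$$
We omit $p$ when $p=\infty$. Bony's decomposition is $fg=f\prec g+f\circ g+g\prec f$, with
$$
f\prec g=\sum_jS_{j-3}f\,\Delta_jg,\qquad f\circ g=\sum_{|i-j|\le2}\Delta_if\,\Delta_jg .
$$
The following facts are standard; see \cite[Chapter 2]{BCD} for the isotropic case.

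\begin{lemma}\label{lem:besov}
(a) If $p\le q$, then $\|\Delta_jf\|_{L^q}\lesssim2^{j(3/p-3/q)}\|\Delta_jf\|_{L^p}$, so $B^s_p\subset B^{s-3/p+3/q}_q$. Also $L^p\subset B^0_p$.

\noindent(b) If $0<s<1$, then $\|f\|_{s,p}$ is equivalent to $\|f\|_{L^p}+\sup_y|y|^{-s}\|f(\cdot-y)-f\|_{L^p}$.

\noindent(c) Let $1/p=1/p_1+1/p_2\le1$. The following bilinear maps are bounded on $B^{s_1}_{p_1}\times B^{s_2}_{p_2}$:
$$
\begin{array}{lll}
f\prec g&\text{into }B_p^{\min(s_1,0)+s_2}&\text{if }s_1\ne0,\\[2pt]
f\circ g&\text{into }B_p^{s_1+s_2}&\text{if }s_1+s_2>0,\\[2pt]
fg&\text{into }B_p^{s_1}&\text{if }s_1<0<s_1+s_2 .
\end{array}
$$
\end{lemma}

\begin{proof}
The kernel of $S_j$ is the periodization of $8^j\Psi(4^jt,2^jx)$ for a fixed Schwartz function $\Psi$. As $\Delta_j=S_{j+1}\Delta_j$, Young's inequality gives (a), and also $\|\Delta_jf(\cdot-y)-\Delta_jf\|_{L^p}\lesssim\min(1,2^j|y|)\|\Delta_jf\|_{L^p}$. Summing over $j$ gives one half of (b). The other half holds because the kernel of $\Delta_j$ has integral zero for $j\ge1$. For (c), note that $S_{j-3}f\,\Delta_jg$ has frequencies in $2^{j-2}\le N\le2^{j+2}$, and that $\Delta_if\,\Delta_jg$ with $|i-j|\le2$ has frequencies in $N\le2^{j+4}$. The first two bounds then follow from H\"older's inequality and $\|S_{j-3}f\|_{L^{p_1}}\lesssim2^{-j\min(s_1,0)}\|f\|_{s_1,p_1}$, and they imply the third.
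\end{proof}

We shall treat the cutoff as a variable. A \emph{profile} is a smooth function $\theta:(0,\infty)\to\R$ that vanishes near $0$ and is constant on $[1,\infty)$. We use two norms, $[\theta]_1\le[\theta]_3$:
$$
[\theta]_1=\max_{m\le1}\sup_{0<t\le1}t^{1/200}|(t\partial_t)^m\theta(t)|,\qquad
[\theta]_3=\max_{m\le3}\sup_{0<t\le1}t^{1/400}|(t\partial_t)^m\theta(t)| .
$$
No exponent in this paper is sharp. We use numerical values so that each application of Lemma \ref{lem:besov} can be checked by an addition. The symbol $\one$ is the indicator of $0\le t\le1$. The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
(a) Let $\eta$ be a profile with $\eta(1)=0$ and let $K=\eta\,\partial_xG$. Then
\begin{equation}\label{eq:Kj}
\int_\Lambda(1+2^j|z|)\,|\Delta_jK(z)|\,dz\lesssim2^{-0.99j}[\eta]_1 .
\end{equation}
Moreover, writing $Kf$ for the convolution $K*f$ on $\Lambda$,
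\begin{equation}\label{eq:schauder}
\|Kf\|_{s+0.99,p}\lesssim[\eta]_1\|f\|_{s,p},\qquad
\|(\eta G)*f\|_{L^\infty}\lesssim[\eta]_1\|f\|_{-1.04}.
\end{equation}
(b) Let $\theta$ be a profile, $\xi\in L^2(\R\times\T)$ and $h=\one\big((\theta\,\partial_xG)*\xi\big)$. Then $\|h\|_{0.99,2}\lesssim[\theta]_1\|\xi\|_{L^2}$.
\end{lemma}

\section{Perturbative terms and the remainder}\label{sec:pert}

\subsection{The explicit terms}

Let $\caP$ be the vector space of pairs of profiles $\bp=(\theta,\eta)$ with $\eta(1)=0$, and let $[\bp]_i=[\theta]_i+[\eta]_i$. For $\bp\in\caP$ define
$$
X=\one\,\partial_x\big((\theta G)*\Xi\big),\qquad K=\eta\,\partial_xG,
$$
and the following bounded functions on $\Lambda$:
\begin{gather*}
w_2=M(X,X),\qquad Y=Kw_2,\qquad w_3=2M(X,Y),\qquad Z=Kw_3,\\
w_4=M(Y,Y)+2M(X,Z).
\end{gather*}
The law of $X$ is invariant under translations in $x$, under $x\to-x$ and under $X\to-X$. In particular, the mean of each field that we build from $X$ is independent of $x$, and is therefore annihilated by $K$.

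The pair relevant to \eqref{eq:reg} is
\begin{equation}\label{eq:choice}
\bp_\ep=(\theta_\ep,\eta_\ep),\qquad\eta_\ep(t)=\psi(t/\tau)-\chi(t/\ep^2),\qquad 2\ep^2\le\tau\le\tfrac16 .
\end{equation}
Note that $\eta_\ep G=G_\ep$ for $t\le\tau$. The counter term is fixed by the next lemma, proved in Appendix \ref{app:mean}.

\begin{lemma}\label{lem:mean}
There are constants $C_\ep$, independent of $\tau$, such that for the pair \eqref{eq:choice} the function $c_\ep(t)=\E w_2+\E w_4+C_\ep$ converges in $L^2(0,\tau)$ as $\ep\to0$. The limit does not depend on $\chi$.
\end{lemma}

\subsection{The equation for the remainder}

On $[0,\tau]$ the gradient $\phi=\partial_xu^{(\ep)}$ solves $\phi=X+KM(\phi,\phi)$, the nonlinearity being switched on at $t=0$. We look for it in the form $\phi=X+Y+v$. In the limit, $X$, $Y$ and $v$ should have regularity just below $-\frac12$, $0$ and $\frac12$. The only product containing $v$ that Lemma \ref{lem:besov} does not cover is then $M(X,v)$. We split it as
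$$
2M(X,v)=Pv+Rv,\qquad Pv=2\sum_jM(\Delta_jX,S_{j-3}v).
$$
The components of $Pv$ are linear combinations of the $v^\beta\prec X^\alpha$. Those of $Rv$ are linear combinations of the $X^\alpha\prec v^\beta+X^\alpha\circ v^\beta$. Put
$$
\zeta=M(Y,Y)+RZ=w_4-PZ,\qquad b=w_2-\E w_2+w_3-\E[PZ].
$$
Substituting the equation for $v$ once into $Rv$ leads to the system
\begin{equation}\label{eq:system}
\begin{aligned}
v&=Z+K(Pv+g),\\
g&=\zeta-\E\zeta+RK(Pv+g)+2M(Y,v)+\one M(v,v)
\end{aligned}
\end{equation}
for $(v,g)\in\caB:=B^{0.09}\times B^{-0.43}$. Since $X$ is bounded and $K$ is smooth, every term is classically defined.

\begin{lemma}\label{lem:repr}
If $(v,g)\in\caB$ solves \eqref{eq:system} for the pair \eqref{eq:choice}, then on $[0,\tau]\times\T$
\begin{equation}\label{eq:repr}
u^{(\ep)}=G_\ep*\Xi+(\eta_\ep G)*(b+Pv+g)+\int_0^t\theta_\ep(t-s)c_\ep(s)\,ds,
\end{equation}
where the second convolution is on $\Lambda$.
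\end{lemma}

\begin{proof}
Let $\phi=X+Y+v$ and
$$
F=w_2+w_3+M(Y,Y)+2M(X+Y,v)+\one M(v,v).
$$
Then $F=M(\phi,\phi)$ for $0\le t\le1$. Also $F=0$ for $-2<t<0$, because $X$ and $Y$ are supported in $0\le t\le2$. The first equation of \eqref{eq:system} gives $Rv=RZ+RK(Pv+g)$, and the second then reads
$$
F=w_2+w_3+Pv+g+\E\zeta=b+Pv+g+\E w_2+\E w_4 .
$$
Applying $K$ we get $KF=Y+v$. The kernel $\eta_\ep G$ is supported in $0\le t\le1$, so for $0\le t\le\tau$ its convolutions with $F$, $\E w_2$ and $\E w_4$ involve only times in $[0,t]$. The right side of \eqref{eq:repr} therefore equals
$$
G_\ep*\big([M(\phi,\phi)+C_\ep]\mathbf 1_{t\ge0}+\Xi\big),
$$
and its $x$-derivative is $X+KF=\phi$. So it is the solution of \eqref{eq:reg}.
\end{proof}

\section{Random coefficients}\label{sec:random}

With $\bv=(v,g)$, the system \eqref{eq:system} is the quadratic equation
\begin{equation}\label{eq:fp}
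\bv=a+L\bv+Q(\bv)
\end{equation}
in $\caB$, where $Q(\bv)=(0,\one M(v,v))$ and
$$
a=(Z,\ \zeta-\E\zeta),\qquad L\bv=\big(K(Pv+g),\ RK(Pv+g)+2M(Y,v)\big).
$$
We collect the random objects in \eqref{eq:fp} and in the second term of \eqref{eq:repr} into
$$
\D(\bp)=(a,L,b,X)\in\caB\times\mathcal L(\caB)\times B^{-1.04}\times B^{-0.52}.
$$
Here $\mathcal L(\caB)$ carries the operator norm, and products carry the sum of the norms. For each realization of the noise, $\D$ is a polynomial on $\caP$. Both $a$ and $L$ vanish when $\eta=0$. Let $\caP_0\subset\caP$ consist of the pairs that are constant on $[\frac13,\infty)$. It contains the pairs \eqref{eq:choice}. In Section \ref{sec:prop} we prove

\begin{proposition}\label{prop:main}
Almost surely, $\D$ is Lipschitz on every bounded subset of $(\caP_0,[\,\cdot\,]_3)$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

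Fix a realization for which Proposition \ref{prop:main} holds. The operator $t\partial_t$ commutes with dilations, so $[\chi(\cdot/\lambda)]_3\le C_\chi\lambda^{1/400}$ for every cutoff function. Hence, whatever $\chi$ is,
$$
\bp_\ep\to\big(1,\psi(\cdot/\tau)\big)\quad\text{in the norm }[\,\cdot\,]_3\text{ as }\ep\to0 .
$$
A Lipschitz map extends to the closure of its domain. So $\D(\bp_\ep)=(a_\ep,L_\ep,b_\ep,X_\ep)$ converges to a limit $(a_0,L_0,b_0,X_0)$ that does not depend on $\chi$.

We now choose $\tau$. Since $B^{0.09}\subset L^\infty\subset B^{-0.43}$, the quadratic map $Q$ is bounded on $\caB$. It is thus $\frac14$-Lipschitz on a ball $\|\bv\|\le r$ with $r>0$. Let $\Gamma$ be the Lipschitz constant of $\D$ on $\{[\bp]_3\le2+C_\psi\}$. Comparing $\bp_\ep$ with $(\theta_\ep,0)$ gives, for all small $\ep$,
$$
\|a_\ep\|+\|L_\ep\|\le\Gamma[\eta_\ep]_3\le2\Gamma C_\psi\tau^{1/400}.
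$$
Take $\tau\le\frac16$ so small that the right side is at most $\min(\frac14,\frac r2)$. This choice does not involve $\chi$.

For all small $\ep$, and for $\ep=0$, the right side of \eqref{eq:fp} is then a $\frac12$-contraction of the ball $\|\bv\|\le r$. Its fixed points $\bv_\ep$ satisfy
$$
\|\bv_\ep-\bv_0\|\le2\|a_\ep-a_0\|+2r\|L_\ep-L_0\|\to0 .
$$

It remains to pass to the limit in the three terms of \eqref{eq:repr}. The first is $(\theta_\ep'G)*U$, which tends to $U$ uniformly because $\theta_\ep'G$ is an approximate identity. In the second, $b+Pv+g$ converges in $B^{-1.04}$, since $\|Pv\|_{-0.52}\lesssim\|X\|_{-0.52}\|v\|_{0.09}$. As $\eta_\ep$ converges in $[\,\cdot\,]_1$, this term converges uniformly by \eqref{eq:schauder}. The third converges uniformly by Lemma \ref{lem:mean} and the Cauchy--Schwarz inequality, since $\theta_\ep\to1$ in $L^2(0,\tau)$. None of the three limits depends on $\chi$. \qed

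\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

In the first three subsections $\bp\in\caP$ and $[\bp]_1\le1$. Constants do not depend on $\bp$.

\subsection{The commutator estimate}

Let $X\circ KX$ be the matrix with entries $X^\alpha\circ KX^\beta$.

\begin{lemma}\label{lem:comm}
For $1\le p\le\infty$,
$$
\|RK(Pv+g)\|_{-0.05,p}\lesssim\big(1+\|X\|_{-0.52}^2+\|X\circ KX\|_{-0.05}\big)\big(\|v\|_{0.09,p}+\|g\|_{-0.43,p}\big).
$$
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:besov}(c) and \eqref{eq:schauder}. First, $Kg\in B_p^{0.56}$, so $RKg\in B_p^{0.04}$. Next, $KPv\in B_p^{0.47}$, so $X^\alpha\prec KPv\in B_p^{-0.05}$. We are left with $X^\alpha\circ K(v\prec X^\beta)$ for scalar $v$. The product $v\,(X^\alpha\circ KX^\beta)$ obeys the required bound, as $0.09>0.05$. The difference of these two functions at $z$ is
$$
\sum_{|i-l|\le2}\ \sum_{|j-l|\le3}\Delta_iX^\alpha(z)\int_\Lambda\Delta_lK(y)\,\Delta_jX^\beta(z-y)\,\big[S_{j-3}v(z-y)-v(z)\big]\,dy ,
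$$
because the terms with $|j-l|>3$ vanish by their frequency supports. By Lemma \ref{lem:besov}(b), the $L^p(dz)$ norm of the square bracket is at most a constant times
$$
(2^{-j}+|y|)^{0.09}\|v\|_{0.09,p}\le2^{-0.09j}(1+2^j|y|)\|v\|_{0.09,p}.
$$
By \eqref{eq:Kj}, the $L^p$ norm of the sum is therefore at most a constant times
$$
\sum_{j\ge0}2^{j(0.52+0.52-0.99-0.09)}\,\|X\|_{-0.52}^2\|v\|_{0.09,p},
$$
and the series converges.
\end{proof}

\subsection{The Poincar\'e inequality}

The field $X$ is a centered Gaussian element of $C([0,1]\times\T;\R^n)$. The unit ball of its Cameron--Martin space is
$$
\caH=\big\{\one\big((\theta\,\partial_xG)*\xi\big):\ \|\xi\|_{L^2(\R\times\T;\R^n)}\le1\big\}.
$$
That is, for a continuous linear functional $\lambda$, the standard deviation of $\lambda(X)$ is $\sup_{h\in\caH}|\lambda(h)|$.

Each field $F$ below is a continuous polynomial in $X$ with values in some Besov space. We write $\delta F$ for its derivative in the direction $h\in\caH$. For a field $F$, which may also depend on $h$, we write
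$$
F=\caO(B^s_p)\qquad\text{if}\qquad\sup_{[\bp]_1\le1}\E\sup_{h\in\caH}\|F\|_{s,p}^q<\infty\quad\text{for all }q<\infty .
$$
By H\"older's inequality, the estimates of Lemmas \ref{lem:besov}, \ref{lem:kernel} and \ref{lem:comm} carry over to this notation.

\begin{lemma}\label{lem:poincare}
If $\delta F=\caO(B^s)$, then $F-\E F=\caO(B^{s-0.01})$.
\end{lemma}

\begin{proof}
For a real continuous polynomial $f$ and $q\ge1$, the Poincar\'e inequality says
$$
\E|f(X)-\E f(X)|^q\le C_q\,\E\sup_{h\in\caH}|Df(X)h|^q .
$$
We recall the argument of Maurey and Pisier \cite{Pi}. Let $X'$ be an independent copy of $X$ and $X_\sigma=X\sin\sigma+X'\cos\sigma$. Then $f(X)-f(X')=\int_0^{\pi/2}Df(X_\sigma)\partial_\sigma X_\sigma\,d\sigma$, and $(X_\sigma,\partial_\sigma X_\sigma)$ has the law of $(X,X')$. By Jensen's inequality the left side is at most $(\pi/2)^q\,\E|Df(X)X'|^q$. Given $X$, the variable $Df(X)X'$ is Gaussian with standard deviation $\sup_h|Df(X)h|$, and the inequality follows.

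Apply it to the components of $\Delta_jF(z)$, integrate over $z\in\Lambda$ and use Lemma \ref{lem:besov}(a):
$$
\E\|\Delta_j(F-\E F)\|_{L^\infty}^q\lesssim2^{3j}\,\E\|\Delta_j(F-\E F)\|_{L^q}^q\lesssim2^{3j-sqj}.
$$
For $q>300$ we may multiply by $2^{(s-0.01)qj}$ and sum over $j$.
\end{proof}

\subsection{Moment bounds}

By Lemma \ref{lem:besov}(a),
$$
B_2^{s}\subset B_5^{s-0.9}\subset B_{10}^{s-1.2}\subset B^{s-1.5}.
$$
Lemma \ref{lem:kernel}(b) thus shows that $h$ is $\caO(B_2^{0.99})$, $\caO(B_5^{0.09})$, $\caO(B_{10}^{-0.21})$ and $\caO(B^{-0.51})$. We go through the fields in order of degree. Each step ends with Lemma \ref{lem:poincare}.

\smallskip
\noindent(i) We have $\delta X=h$ and $\E X=0$. Hence
$$
X=\caO(B^{-0.52}),\qquad KX=\caO(B^{0.47}).
$$

\noindent(ii) The derivative $\delta(X\circ KX)=h\circ KX+X\circ Kh$ is $\caO(B_2^{1.46})$, hence $\caO(B^{-0.04})$. The mean of $X\circ KX$ is independent of $x$. It is also odd in $x$, because $K$ is odd and the law of $X$ is reflection invariant. So it vanishes, and
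$$
X\circ KX=\caO(B^{-0.05}).
$$
The random constant in Lemma \ref{lem:comm} now has bounded moments of all orders.

\smallskip
\noindent(iii) We have $\delta w_2=Ph+Rh$. Here $Ph$ is both $\caO(B_5^{-0.52})$ and $\caO(B^{-1.03})$. The term $Rh$ is $\caO(B_2^{0.47})$, hence $\caO(B_5^{-0.43})$ and $\caO(B^{-1.03})$. Therefore
$$
w_2-\E w_2=\caO(B^{-1.04}),\qquad Y=K(w_2-\E w_2)=\caO(B^{-0.05}).
$$

\noindent(iv) By (iii), $\delta Y=K(Ph+Rh)$ is $\caO(B_5^{0.47})$, hence $\caO(B_{10}^{0.17})$ and $\caO(B^{-0.13})$. Write
$$
\delta w_3=P\,\delta Y+f,\qquad f=RK(Ph+Rh)+2M(h,Y).
$$
Lemma \ref{lem:comm} with $p=5$ bounds the first term of $f$, and Lemma \ref{lem:besov}(c) the second. We find that $f$ is $\caO(B_5^{-0.05})$, hence $\caO(B_{10}^{-0.35})$ and $\caO(B^{-0.65})$. Also $P\,\delta Y=\caO(B^{-0.65})$. Since $w_3$ is odd in $X$, its mean is zero. Therefore
$$
w_3=\caO(B^{-0.66}),\qquad Z=\caO(B^{0.33}).
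$$

\noindent(v) Let $R_h$ be the operator $R$ with $h$ in place of $X$. Then
$$
\delta\zeta=2M(Y,\delta Y)+R_hZ+RK(P\,\delta Y+f).
$$
All three terms are $\caO(B_{10}^{-0.05})$: the first because $-0.05+0.17>0$, the second because $-0.21+0.33>0$, and the third by Lemma \ref{lem:comm} with $p=10$. So $\delta\zeta=\caO(B^{-0.35})$ and
$$
\zeta-\E\zeta=\caO(B^{-0.36}).
$$

These bounds control $X$ and $a$. They control $b$ because $PZ=\caO(B^{-0.52})$. They control the operator norm of $L$ by Lemma \ref{lem:comm} with $p=\infty$, together with
$$
\|K(Pv+g)\|_{0.47}\lesssim\|X\|_{-0.52}\|v\|_{0.09}+\|g\|_{-0.43},\qquad
\|M(Y,v)\|_{-0.05}\lesssim\|Y\|_{-0.05}\|v\|_{0.09}.
$$
We have shown that
\begin{equation}\label{eq:moment}
\sup_{\bp\in\caP,\ [\bp]_1\le1}\E\|\D(\bp)\|<\infty .
\end{equation}

\subsection{From moments to paths}

Let $F$ be the symmetric $d$-linear map associated with the homogeneous part of $\D$ of degree $d$. By polarization, for $\bp_1,\dots,\bp_d$ in the unit ball, $F(\bp_1,\dots,\bp_d)$ is a fixed linear combination of values of $\D$ on that ball. So \eqref{eq:moment} gives
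\begin{equation}\label{eq:multi}
\E\|F(\bp_1,\dots,\bp_d)\|\lesssim[\bp_1]_1\cdots[\bp_d]_1 .
\end{equation}

We claim that there is a sequence $\mathbf e_i\in\caP$ with $\sum_i[\mathbf e_i]_1<\infty$ such that every $\bp\in\caP_0$ has an expansion
\begin{equation}\label{eq:expansion}
\bp=\sum_i\lambda_i\mathbf e_i,\qquad\sup_i|\lambda_i|\lesssim[\bp]_3 ,
\end{equation}
whose partial sums vanish on a common neighborhood of $0$ and converge uniformly with all derivatives.

Indeed, after subtracting $\theta(1)(1-\psi(6t),0)$ from $\bp$, it suffices to expand a single profile $f$ supported in $(0,\frac13]$. Put $\sigma=\log t$ and choose $\rho\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\rho(\sigma+j)^2=1$. Then $f=\sum_{j\ge1}\rho(\sigma+j)^2f$, and the sum is finite. Expand $\rho(\sigma+j)f$ in a Fourier series on the interval $|\sigma+j|\le1$. After three integrations by parts, its $m$-th coefficient is $O(e^{j/400}(1+|m|)^{-3}[f]_3)$. So $f$ has an expansion of the required kind in the profiles
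$$
e_{jm}=e^{j/400}(1+|m|)^{-3}\rho(\sigma+j)(\cos\pi m\sigma+\sin\pi m\sigma),\qquad j\ge1,\ m\in\Z .
$$
Their norms $[e_{jm}]_1\lesssim e^{-j/400}(1+|m|)^{-2}$ are summable, which proves the claim.

By \eqref{eq:multi}, the random variable $\Sigma=\sum_{i_1,\dots,i_d}\|F(\mathbf e_{i_1},\dots,\mathbf e_{i_d})\|$ has finite mean, so it is almost surely finite. Along the partial sums of \eqref{eq:expansion}, $K$ converges in $C^\infty(\Lambda)$. By \eqref{eq:U}, $X$ converges uniformly, both for every realization and in all moments. We may therefore expand $F$ term by term, which gives
$$
\|F(\bp_1,\dots,\bp_d)\|\lesssim\Sigma\,[\bp_1]_3\cdots[\bp_d]_3\qquad\text{for all }\bp_1,\dots,\bp_d\in\caP_0 .
$$
A bounded multilinear map is Lipschitz on bounded sets, and $\D$ has finitely many homogeneous parts. \qed

\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

Let $\kappa=0.01$ and assume $[\theta]_1,[\eta]_1\le1$. We use the heat kernel bounds
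$$
\int_\T G\,dx=1,\qquad\int_\T|x||\partial_xG|\,dx\lesssim1,\qquad\int_\T|\partial_x^mG|\,dx\lesssim t^{-m/2}e^{-t}\quad(m\ge1).
$$
For $0<\ell\le1$ split $\theta=\theta_<+\theta_>$ with $\theta_<=\psi(t/\ell^2)\theta$, and split $\eta$ in the same way. Both parts are $O(\min(t,1)^{-\kappa/2})$. The first is supported in $t\le2\ell^2$ and the second in $t\ge\ell^2$, and $|\theta_>'|\lesssim t^{-1-\kappa/2}$.

\smallskip
\noindent(a) Take $\ell=2^{-j}$. The norm $|||f|||=\int_\Lambda(1+|z|/\ell)|f|\,dz$ is submultiplicative under convolution. We have
$$
\Delta_jK=\Delta_j(\eta_<\partial_xG)+\Delta_j(\partial_t-\partial_x^2)^{-1}(\eta_>'\partial_xG),
$$
where the last term is absent for $j=0$. The symbols of $\Delta_j$ and, for $j\ge1$, of $\ell^{-2}\Delta_j(\partial_t-\partial_x^2)^{-1}$ are parabolic dilates of fixed smooth functions of compact support. So their kernels are bounded in $|||\cdot|||$, uniformly in $j$. Now \eqref{eq:Kj} follows from
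$$
|||\eta_<\partial_xG|||\lesssim\int_0^{2\ell^2}t^{-\frac12-\frac\kappa2}dt\lesssim\ell^{1-\kappa},\qquad
|||\eta_>'\partial_xG|||\lesssim\ell^{-1}\int_{\ell^2}^\infty t^{-1-\frac\kappa2}dt\lesssim\ell^{-1-\kappa}.
$$
In the same way, $\|\eta_<G\|_{L^1}\lesssim\ell^{2-\kappa}$ and $\|\eta_>'G\|_{L^1}\lesssim\ell^{-\kappa}$ give $\|\Delta_j(\eta G)\|_{L^1}\lesssim2^{-1.99j}$. Both bounds in \eqref{eq:schauder} then follow from Young's inequality and the identity $\Delta_j(f_1*f_2)=\sum_{|i-j|\le1}\Delta_jf_1*\Delta_if_2$.

\smallskip
\noindent(b) Let $\|\xi\|_{L^2}=1$, so that $\|h\|_{L^2}\lesssim1$ by Young's inequality. Given $y$ with $\ell=|y|\le1$, write $h=\one(f_<+f_>)$ according to the splitting of $\theta$. Young's inequality gives
$$
\|f_<\|_{L^2}\lesssim\ell^{1-\kappa},\qquad\|\partial_xf_>\|_{L^2}\lesssim\ell^{-\kappa},\qquad\|\partial_tf_>\|_{L^2}\lesssim\ell^{-1-\kappa}.
$$
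Young's inequality in $x$ and Cauchy--Schwarz in time give $\sup_t\|f_>(t)\|_{L^2(\T)}\lesssim\ell^{-\kappa}$. The indicator $\one$ differs from its translate by $y$ on a set of times of measure at most $2\ell^2$. Together these bounds yield $\|h(\cdot-y)-h\|_{L^2}\lesssim\ell^{1-\kappa}$, and Lemma \ref{lem:besov}(b) applies. \qed

\section{Proof of Lemma \ref{lem:mean}}\label{app:mean}

In this appendix and the next, constants may depend on $\chi$, and $k,q$ range over $2\pi\Z$. For times in $[0,1]$ we have $\E X^\alpha(z)X^\beta(z')=\delta_{\alpha\beta}\mathfrak C(z-z')$. For $t\ge0$ the Fourier coefficients of $\mathfrak C(t,\cdot)$ are $\frac12e^{-tk^2}A(t,k)$, where
$$
A(t,k)=2k^2\int_0^\infty e^{-2rk^2}\theta_\ep(r)\theta_\ep(t+r)\,dr .
$$
Thus $A(t,0)=0$, and $|A(t,k)-1|\lesssim\min(1,\ep^2k^2)$ for $k\ne0$. The mean $\E w_2^\alpha=M^\alpha_{\beta\beta}\mathfrak C(0)$ is constant on $[0,1]$.

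Let $z=(t,x)$ with $0\le t\le\tau$. In Wick's formula for $\E w_4$, the pairings inside a factor $w_2$ are annihilated by $K$. The remaining ones give
\begin{align*}
\E w_4(z)={}&2\caM_2\iint K(z-z_1)K(z-z_2)\,\mathfrak C(z_1-z_2)^2\,dz_1dz_2\\
&+8\caM_1\iint K(z-z_1)\,(K\mathfrak C)(z_1-z_2)\,\mathfrak C(z-z_2)\,dz_1dz_2 .
\end{align*}
The integrals run over $t_1,t_2\in[0,t]$, so $K$ may be replaced by $\partial_xG_\ep$. Put $s=t-\min(t_1,t_2)$ and $r=|t_1-t_2|$, and pass to Fourier series in space. This gives $\E w_4(z)=\int_0^t\gamma_\ep(s)\,ds$ with
\begin{multline}\label{eq:gamma}
\gamma_\ep(s)=\int_0^sdr\sum_{k,q\ne0}e^{-(2s-r)k^2-rq^2}\theta_\ep(s-r)A(r,q)\\
\times\Big\{\caM_2\,k^2e^{-r(k-q)^2}\theta_\ep(s)A(r,k-q)-\caM_1\,kJ\,\theta_\ep(r)A(s,k)\Big\}.
\end{multline}
Here
$$
J=(q+k)e^{-r(q+k)^2}-(q-k)e^{-r(q-k)^2}
$$
is the average of $2(k-q)e^{-r(k-q)^2}$ over $q\to\pm q$.

The function $q\mapsto qe^{-rq^2}$ is $1$-Lipschitz, so $|J|\le2|k|$. The summand in \eqref{eq:gamma} is therefore $O(k^2e^{-sk^2-rq^2})$, uniformly in $\ep$. Since $\sum_{k\ne0}|k|^me^{-sk^2}\lesssim s^{-(m+1)/2}$ for $m\ge0$, we get $|\gamma_\ep(s)|\lesssim1/s$. By dominated convergence $\gamma_\ep(s)\to\gamma_0(s)$, where $\gamma_0$ is \eqref{eq:gamma} with $\theta_\ep$ replaced by $1$ and $A(\cdot,k)$ by $\mathbf 1_{k\ne0}$. Define
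\begin{equation}\label{eq:Ceps}
C_\ep^\alpha=-M^\alpha_{\beta\beta}\,\mathfrak C(0)-\int_0^1\gamma_\ep^\alpha(s)\,ds .
\end{equation}
Then $c_\ep(t)=-\int_t^1\gamma_\ep(s)\,ds$ is $O(\log t^{-1})$ uniformly in $\ep$. It converges pointwise, hence in $L^2$, to $-\int_t^1\gamma_0(s)\,ds$, which does not involve $\chi$. \qed

\section{Proof of Remark \ref{rem:const}}\label{app:const}

Changing $C_\ep$ by $o(1)$ does not affect Lemma \ref{lem:mean}, so it suffices to expand \eqref{eq:Ceps}. We have $\mathfrak C(0)=\int_0^\infty\theta_\ep(r)^2\sum_kk^2e^{-2rk^2}dr$. By Poisson summation, the sum differs from $2^{-7/2}\pi^{-1/2}r^{-3/2}$ by an integrable function of $r$. Hence
$$
\mathfrak C(0)=\frac{\ep^{-1}}{2^{7/2}\sqrt\pi}\int_0^\infty(1-\chi(r))^2r^{-3/2}dr+\text{const}+o(1).
$$

Next consider $\gamma_0$. Restoring the missing terms $q=0$ and $q=k$ costs $O(s^{-1/2})$. We may then replace $J$ by $2(k-q)e^{-r(k-q)^2}$, and this in turn by $ke^{-r(k-q)^2}$, using the symmetry $q\to k-q$. A sum over $2\pi\Z$ differs from $\frac1{2\pi}$ times the integral by at most the total variation of the summand. Applying this first in $q$ and then in $k$,
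$$
\gamma_0(s)=\frac{\caM_2-\caM_1}{8\sqrt2\,\pi}\int_0^s\frac{dr}{r^{1/2}(2s-r/2)^{3/2}}+O(s^{-1/2})
=\frac{\caM_2-\caM_1}{8\sqrt3\,\pi s}+O(s^{-1/2}).
$$
So $-\int_{\ep^2}^1\gamma_0\,ds=m_2\log\ep^{-1}+\text{const}+o(1)$.

Finally, $\gamma_\ep(s)=0$ for $s\le\ep^2$, so it remains to show that
$$
\int_{\ep^2}^1(\gamma_\ep-\gamma_0)(s)\,ds=\int_1^{\ep^{-2}}\ep^2(\gamma_\ep-\gamma_0)(\ep^2s)\,ds
$$
has a limit. Insert in \eqref{eq:gamma} the bounds $|\theta_\ep(t)-1|\lesssim\ep^{1/2}t^{-1/4}$ and $|A(t,k)-\mathbf 1_{k\ne0}|\lesssim|\ep k|^{1/2}$. They give $|\gamma_\ep(s)-\gamma_0(s)|\lesssim\ep^{1/2}s^{-5/4}$, so the last integrand is $O(s^{-5/4})$ uniformly in $\ep$. It also converges for each $s$. Indeed, after the substitution $(r,k,q)\to(\ep^2r,k/\ep,q/\ep)$, the sums in \eqref{eq:gamma} are Riemann sums, of mesh $2\pi\ep$, of a function that does not depend on $\ep$. This function is almost everywhere continuous and is $O(k^2e^{-sk^2-rq^2})$. Dominated convergence completes the proof. \qed

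\begin{thebibliography}{99}

\bibitem{Sp} H. Spohn: Nonlinear fluctuating hydrodynamics for anharmonic chains. J. Stat. Phys. 154, 1191--1227 (2014)

\bibitem{H13} M. Hairer: Solving the KPZ equation. Ann. Math. 178, 559--664 (2013)

\bibitem{KM} A. Kupiainen and M. Marcozzi: Renormalization of generalized KPZ equation. J. Stat. Phys. 166, 876--902 (2017). ArXiv: 1604.08712

\bibitem{FH} T. Funaki and M. Hoshino: A coupled KPZ equation, its two types of approximations and existence of global solutions. J. Funct. Anal. 273, 1165--1204 (2017)

\bibitem{GIP} M. Gubinelli, P. Imkeller and N. Perkowski: Paracontrolled distributions and singular PDEs. Forum Math. Pi 3, e6 (2015)

\bibitem{GP} M. Gubinelli and N. Perkowski: KPZ reloaded. Comm. Math. Phys. 349, 165--269 (2017)

\bibitem{Ho} M. Hoshino: Paracontrolled calculus and Funaki--Quastel approximation for the KPZ equation. ArXiv: 1605.02624 (2016)

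\bibitem{H14} M. Hairer: A theory of regularity structures. Invent. Math. 198, 269--504 (2014)

\bibitem{Du} P. Duch: Flow equation approach to singular stochastic PDEs. ArXiv: 2109.11380 (2021)

\bibitem{CF} A. Chandra and L. Ferdinand: A flow approach to the generalized KPZ equation. ArXiv: 2402.03101 (2024)

\bibitem{JP} A. Jagannath and N. Perkowski: A simple construction of the dynamical $\Phi^4_3$ model. ArXiv: 2108.13335 (2021)

\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis: A diagram-free approach to the stochastic estimates in regularity structures. ArXiv: 2112.10739 (2021)

\bibitem{HS} M. Hairer and R. Steele: The BPHZ theorem for regularity structures via the spectral gap inequality. ArXiv: 2301.10081 (2023)

\bibitem{BH} I. Bailleul and M. Hoshino: Random models on regularity-integrability structures. ArXiv: 2310.10202 (2023)

\bibitem{KT} F. Kunick and P. Tsatsoulis: Gradient-type estimates for the dynamic $\varphi^4_2$-model. ArXiv: 2202.11036 (2022)

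\bibitem{BBF} I. Bailleul, F. Bernicot and D. Frey: Space-time paraproducts for paracontrolled calculus, 3d-PAM and multiplicative Burgers equations. ArXiv: 1506.08773 (2015)

\bibitem{MW} J.-C. Mourrat and H. Weber: The dynamic $\Phi^4_3$ model comes down from infinity. Comm. Math. Phys. 356, 673--753 (2017)

\bibitem{GKO} M. Gubinelli, H. Koch and T. Oh: Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity. J. Eur. Math. Soc. 26, 817--874 (2024)

\bibitem{Wa} J. B. Walsh: An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, 265--439. Springer (1986)

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin: Fourier Analysis and Nonlinear Partial Differential Equations. Springer (2011)

\bibitem{Pi} G. Pisier: Probabilistic methods in the geometry of Banach spaces. Lecture Notes in Math. 1206, 167--241. Springer (1986)

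\end{thebibliography}
\end{document}
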